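\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\phi}{\varphi}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Sporadic $J$-components]{A short proof of the Lynd--Rainbolt theorem\\
on sporadic $J$-components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lynd and Rainbolt proved that a $J$-component of type $M_{23}$, $J_3$, $McL$,
or $Ly$ with cyclic centralizer is a component of the ambient $2$-fusion
system. We give a shorter and more elementary proof. An observation of
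Burnside on fixed-point-free automorphisms of order $3$ replaces their analysis
of a group extension, and we need neither their cohomology calculation, nor
Higman's theorem on $SL_2(2^n)$, nor a model for a normalizer subsystem.
\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's program \cite{AschbacherFSCT} seeks to shorten part of the
classification of the finite simple groups by first classifying the simple
$2$-fusion systems of odd type. One stage of the program concerns
$J$-\emph{components}. For a saturated fusion system $\F$ over a $2$-group $S$,
these are the components of the centralizers $C_\F(x)$, where $x$ is a fully
centralized involution and $C_S(x)$ has the same $2$-rank as $S$. Several
families of possible components are studied in \cite{AschbacherAlt,
AschbacherEven, AschbacherU33, AschbacherSmall}.

This paper is about the following theorem of Lynd and Rainbolt
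\cite[Theorem~1.1]{LR}, which deals with four sporadic components. Related
problems for finite groups go back to Finkelstein \cite{FinkelsteinM23,
FinkelsteinHJ}. We write $m(P)$ for the $2$-rank of a group $P$, and $F^*$ for
the generalized Fitting subgroup or subsystem \cite{AschbacherGeneralized}.

\begin{theorem}\label{T:main}
Let $\K$ be the $2$-fusion system of one of the groups $M_{23}$, $J_3$, $McL$,
$Ly$, and let $x$ be a fully centralized involution in a saturated fusion
system $\F$ over a finite $2$-group $S$. If $m(C_S(x)) = m(S)$ and
$F^*(C_\F(x)) \cong Q \times \K$ for some cyclic $2$-group $Q$, then $\F =
C_\F(x)$. In particular, $\K$ is a component of $\F$.
\end{theorem}

The only earlier proof known to us is the one in \cite{LR}. The hypotheses give
$m(S) = 5$. Guided by the wreath product $K \wr C_2$, where $K$ is the sporadic
group, Lynd and Rainbolt take a suitable elementary abelian subgroup $F$ of
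order $16$ in $K$. They show that in a counterexample, a model for the
normalizer of $E = \gen{x} \times F$ has a subgroup $Y$ of order $2^8$ with
$Y/F \cong F$. They then determine $Y$. Its construction uses the vanishing of
a first cohomology group, an analysis of the squaring map shows it to be
abelian, and a theorem of Higman \cite[Theorem~8.2]{Higman} shows it to be
elementary abelian. Thus $m(S) \geq 8$.

The point of our proof is that the structure of $Y$ is not needed, because a
subgroup of rank $6$ is already too large. We put $Y$ inside a $2$-group $P$
that has a fixed-point-free automorphism $g$ of order $3$. By a short
calculation of Burnside, the conjugates in $P\gen{g}$ of \emph{any} involution
generate an elementary abelian group. For a suitable involution of $K$, this
group picks up a four-group from each of $F$, $Y/F$, and $P/Y$, and so has rank
at least $6$. The group $Y$ is obtained by coprime action, and the
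automorphisms come straight from the extension axiom. The preparatory steps are
shorter as well: we do not separate the case $x \in Z(S)$, and we do not need
to prove first that $|Q| = 2$.

We take from \cite{LR} the plan of contradicting the rank hypothesis in the
normalizer of $E$. Lemmas~\ref{L:T}(a,c), \ref{L:notwc}, \ref{L:class}, and
\ref{L:A}(b) follow arguments given there, and Lemma~\ref{L:inR} is a shortened
form of their treatment of outer involutions. No lemma of \cite{LR} is assumed,
however. Beyond the basic theory of groups and fusion systems, we quote two
things, both of which are also quoted in \cite{LR}: the realization of
$C_\F(x)$ by a finite group (Theorem~\ref{T:tame}), and the standard facts
(K1)--(K3) about the four groups in Section~\ref{S:structure}.

\section{Background on fusion systems}\label{S:background}

Our reference for fusion systems is \cite{AKO}. Maps act on the right and are
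written as exponents. For a group $P$, the set of nonidentity elements is
$P^\#$, and an automorphism is \emph{fixed-point-free} if it fixes no member of
$P^\#$. When $P$ is a $2$-group, $\A(P)$ is the set of its elementary abelian
subgroups of rank $m(P)$, and $J(P) = \gen{\A(P)}$.

We use the following facts on coprime action. If $z$ is an automorphism of odd
order of a finite $2$-group $P$, then $[P,z] = [P,z,z]$ is normal in $P$, and
$P = C_P(z) \times [P,z]$ if $P$ is abelian. The automorphisms of $P$ that act
trivially on a given normal subgroup and on the quotient by it form a
$2$-group.

\subsection{Terminology and basic properties}
Let $\F$ be a saturated fusion system over a $2$-group $S$. A subgroup is
\emph{fully centralized} (\emph{fully normalized}) if its centralizer
(normalizer) in $S$ is at least as large as that of any of its
$\F$-conjugates. It is \emph{centric} if each of its $\F$-conjugates contains
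its own centralizer in $S$. The set of $\F$-conjugates of an element $x$ is
$x^\F$.

\begin{lemma}\label{L:basic}
Let $P \leq S$.
\begin{enumerate}
\item[(a)] If $P$ is fully normalized, then $P$ is fully centralized and
$\Aut_S(P)$ is a Sylow $2$-subgroup of $\Aut_\F(P)$.
\item[(b)] \textup{(Extension axiom)} If $\phi \in \Hom_\F(P,S)$ and $P^\phi$
is fully centralized, then $\phi$ extends in $\F$ to the group $\{s \in N_S(P)
\mid \phi^{-1}c_s\phi \in \Aut_S(P^\phi)\}$, where $c_s$ is conjugation by $s$.
This group contains $C_S(P)$.
\item[(c)] There is $\phi \in \Hom_\F(N_S(P),S)$ such that $P^\phi$ is fully
normalized.
\item[(d)] \textup{(Alperin's fusion theorem)} Every morphism of $\F$ is a
composite of restrictions of $\F$-automorphisms of centric subgroups.
\end{enumerate}
\end{lemma}
\begin{proof}
See Definition~1.2, Proposition~A.2(b), and Theorem~A.10 of \cite{BLO}.
\end{proof}

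Let $x$ be an involution with $\gen{x}$ fully centralized. Then $C_\F(x)$ is a
saturated fusion system over $C_S(x)$, whose morphisms are the restrictions of
the $\F$-morphisms that fix $x$. By the extension axiom,
\begin{equation}\label{E:pull}
\text{for each $y \in x^\F$ there is $\beta \in \Hom_\F(C_S(y),C_S(x))$ with
$y^\beta = x$.}
\end{equation}

\subsection{Tame fusion systems}
The $2$-fusion system of each of our four groups is simple and is tamely
realized by the group itself; see \cite[Proposition~4.5]{AOV} and
\cite[Introduction and Theorem~A]{OliverSpor}. So the following is a special
case of \cite[Corollary~2.5]{OliverReductions}. It is our only use of tameness.

\begin{theorem}[Oliver]\label{T:tame}
Let $K$ be $M_{23}$, $J_3$, $McL$, or $Ly$, with $2$-fusion system $\K$. If
$\C$ is a saturated $2$-fusion system with $F^*(\C) = O_2(\C)\K$, then $\C$ is
the $2$-fusion system of a finite group $C$ with $F^*(C) = O_2(C) \times K$.
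\end{theorem}

\section{Structure of the components}\label{S:structure}

We begin with the two lemmas that will produce a subgroup of rank $6$. The
first is classical. The argument is essentially Burnside's \cite{Burnside}; see
also Neumann \cite{Neumann}.

\begin{lemma}\label{L:burnside}
Let $g$ be a fixed-point-free automorphism of order $3$ of a finite group $P$.
Then each $b \in P$ commutes with all of its conjugates in the semidirect
product $P\gen{g}$.
\end{lemma}
\begin{proof}
Since $C_P(g) = 1$, the $P$-conjugates of $g$ fill the coset $gP$, and likewise
for $g^{-1}$. So every element of $P\gen{g} - P$ has order $3$. If $h$ is such
an element, then
\[
b\,b^{h}b^{h^2} = (bh^{-1})^3 = 1 \qquad\text{and}\qquad
b\,b^{h^2}b^{h} = (bh)^3 = 1.
\]
Hence $b^h$ commutes with $b^{h^2}$, and so $b$ commutes with $b^h$. For $w \in
P$, it follows that $b$ also commutes with $b^w = (b^{gw}b^{g^2w})^{-1}$.
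\end{proof}

\begin{lemma}\label{L:rank6}
Let $g$ be a fixed-point-free automorphism of order $3$ of a finite $2$-group
$P$, and let $F \leq Y$ be $g$-invariant normal subgroups of $P$. If some
involution $b \in P - Y$ centralizes neither $F$ nor $Y/F$, then $m(P) \geq 6$.
\end{lemma}
\begin{proof}
The normal closure $N$ of $b$ in $P\gen{g}$ is an elementary abelian subgroup
of $P$ by Lemma~\ref{L:burnside}. It contains $[F,b]$, $[Y,b]$, and $b$, so
\[
1 < N \cap F < N \cap Y < N.
\]
Each term is $g$-invariant, so its order is congruent to $1$ modulo $3$, and is
therefore a power of $4$. Thus $|N| \geq 4^3$.
\end{proof}

Now let $K$ be $M_{23}$, $J_3$, $McL$, or $Ly$. Let $T_0$ be the group of upper
unitriangular $3 \times 3$ matrices over $\mathbf{F}_4$. It has two commuting
automorphisms of order $2$: the field automorphism $\sigma$, which squares each
entry, and the graph automorphism $\tau$, which inverts a matrix and reflects
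it in the antidiagonal. We quote the following facts.

\begin{enumerate}
\item[(K1)] $K$ has one class of involutions, and $|\Out(K)| \leq 2$. If
$\Out(K) \neq 1$, then the involutions $f \in \Aut(K) - \Inn(K)$ form a single
conjugacy class, and $C_K(f)$ is $M_{11}$ (for $McL$) or $L_2(17)$ (for $J_3$).
In particular, $C_K(f)$ has $2$-rank $2$ and has an element of order $4$.
\item[(K2)] A Sylow $2$-subgroup $T_1$ of $K$ can be identified with a group
between $T_0$ and $T_0\gen{\sigma,\tau}$.
\item[(K3)] $T_1$ has an elementary abelian subgroup $F$ of order $16$ such
that $G := \Aut_K(F)$ is isomorphic to $GL_2(4)$ (for $J_3$) or to $A_7$ (for
the other three groups).
\end{enumerate}
For (K1), see \cite{Atlas} or \cite[Table~5.3]{GLS3}. For (K2), see
\cite[\S\S4--5]{OV}, and \cite{OliverRank4} for $Ly$. For (K3), see
\cite{Atlas}, and \cite{Wilson} for $Ly$.

Let $F_1$ and $F_2$ be the subgroups of $T_0$ defined by the vanishing of the
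$(1,2)$-entry and of the $(2,3)$-entry, and set $Z = F_1 \cap F_2$. Matrix
multiplication shows that $T_0 = F_1F_2$, that $Z = Z(T_0) = [T_0,T_0]$ has
order $4$, and that $F_1 \cup F_2$ is the set of elements of $T_0$ of order at
most $2$. So every elementary abelian subgroup of $T_0$ lies in $F_1$ or $F_2$.
Also, $T_0$ acts on $F_i \cong \mathbf{F}_4^2$ with kernel $F_i$, and induces a
Sylow $2$-subgroup of $SL_2(4)$.

\begin{lemma}\label{L:K}
With this notation:
\begin{enumerate}
\item[(a)] $\A(T_1) = \{F_1,F_2\}$ and $C_{T_1}(F_i) = F_i$. In particular,
$F \in \{F_1,F_2\}$.
\item[(b)] Some $\gamma \in N_K(T_0)$ of odd order permutes $Z^\#$
transitively.
\item[(c)] Set $V = \Aut_{T_0}(F)$. There are commuting elements $g, z \in
N_G(V)$ of order $3$, both fixed-point-free on $F$, such that $g$ is
fixed-point-free on $V$ and $z$ centralizes $V$.
\item[(d)] $G$ is transitive on $F^\#$.
\end{enumerate}
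\end{lemma}
\begin{proof}
An element of $T_0\sigma$ acts on each $F_i$ as a semilinear map that is not
linear, so its fixed subgroup there has rank at most $2$. An element of
$T_0\tau$ or $T_0\sigma\tau$ interchanges $F_1$ and $F_2$, so it fixes no
involution of $T_0 - Z$, and an element of $T_0\sigma\tau$ also acts
nontrivially on $Z$. Thus $m(C_{T_0}(a)) \leq 2$ for all $a \in T_1 - T_0$, and
$m(C_{T_0}(a)) \leq 1$ if $a \in T_0\sigma\tau$. It follows that $C_{T_1}(F_i)
= F_i$. It also follows that an elementary abelian subgroup $B \leq T_1$ with
$|B : B \cap T_0| = 2$ or $4$ has rank at most $2+1$ or $1+2$, respectively.
This proves (a).

By (a), $T_0 = J(T_1)$ is weakly closed in $T_1$, so by Burnside's fusion
theorem $N_K(T_0)$ controls $K$-conjugacy in $Z$. By (K1) it is transitive on
the three elements of $Z^\#$, and a suitable $3$-element satisfies (b).

Identify $GL(F)$ with $A_8$. An element of order $3$ in $A_8$ that commutes
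with an element of order $5$ is a $3$-cycle. So, by orders, every subgroup
isomorphic to $GL_2(4) \cong C_3 \times A_5$ is the centralizer of a $3$-cycle.
Apply this to the group of $\mathbf{F}_4$-linear automorphisms of $F$. Its
center consists of scalars, so $3$-cycles are fixed-point-free on $F$. Its
subgroup $SL_2(4)$ is the alternating group on five letters, so we may take $V
= \gen{(12)(34),(13)(24)}$. Now $G$ contains $V$, and $G$ is either the
stabilizer of a letter or the centralizer of a $3$-cycle. That letter, or the
support of that $3$-cycle, is $V$-invariant and so lies in $\{5,6,7,8\}$. After
renumbering these four letters, $G$ contains $g = (123)$ and $z = (567)$, which
gives (c). Finally, an element of order $5$ in $G$ is also fixed-point-free on
$F$. So each orbit of $G$ on $F^\#$ has length divisible by $15$, and (d)
holds.
\end{proof}

\section{Preliminary lemmas}\label{S:prelim}

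From now on $\F$, $S$, and $x$ satisfy the hypotheses of Theorem~\ref{T:main}.
Put $T = C_S(x)$ and $\C = C_\F(x)$, and suppose for a contradiction that
\[
\F \neq \C.
\]
By Theorem~\ref{T:tame}, $\C = \F_T(C)$ for a finite group $C$ with Sylow
$2$-subgroup $T$ and with $F^*(C) = Q_0 \times K$, where $Q_0 = O_2(C)$. The
group $Q_0$ is cyclic, since it lies in $O_2(\C) \cong Q$. We use the notation
of Section~\ref{S:structure} for $K$ and its Sylow subgroup $T_1 = T \cap K$,
and we put
\[
R = Q_0 \times T_1, \qquad J = J(T), \qquad E_i = \gen{x}F_i \quad (i = 1,2).
\]

\begin{lemma}\label{L:T}
The groups $C$ and $T$ have the following properties.
\begin{enumerate}
\item[(a)] $C_C(K) = Q_0$. Hence $|T:R| = |C:Q_0K| \leq 2$, and the elements of
$T - R$ induce outer automorphisms of $K$.
\item[(b)] $x$ is the involution of $Q_0$.
\item[(c)] $\A(T) = \{E_1,E_2\}$. Hence $J = \gen{x} \times T_0$ and $m(S) =
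5$.
\item[(d)] The Frattini subgroup of $C_T(E_i)$ has $2$-rank at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $C_C(F^*(C)) = Q_0$, the quotient $C_C(K)/Q_0$ embeds in the $2$-group
$\Aut(Q_0)$. So $C_C(K)$ is a normal $2$-subgroup of $C$, and (a) follows from
this and (K1).

As $x$ centralizes $T_1$, which has rank $4$, (a) and (K1) show that $x \in R$.
Write $x = qk$ with $q \in Q_0$ and $k \in T_1$. If $k \neq 1$, then $x$ is
$K$-conjugate to $qk'$ for every involution $k' \in T_1$. But $x^\C = \{x\}$,
so (b) holds.

By (b) and Lemma~\ref{L:K}(a), $\A(R) = \{E_1,E_2\}$ and $m(R) = 5$. If an
elementary abelian subgroup $B \leq T$ contains an element $f \notin R$, then
$B \cap R \leq \gen{x} \times C_K(f)$, so $m(B) \leq 4$ by (a) and (K1). This
proves (c).

By Lemma~\ref{L:K}(a), $C_R(E_i) = Q_0F_i$. So $C_T(E_i)/Q_0$ has a central
elementary abelian subgroup of index at most $2$, and its Frattini subgroup has
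order at most $2$. Since $Q_0$ is cyclic, (d) follows.
\end{proof}

\begin{lemma}\label{L:notwc}
Some $\F$-conjugate of $x$ lies in $T - \{x\}$.
\end{lemma}
\begin{proof}
If not, then $N_S(T)$ centralizes $x$, so $N_S(T) = T$ and $T = S$. Then $x$
lies in every centric subgroup and is fixed by all $\F$-automorphisms of that
subgroup. Lemma~\ref{L:basic}(d) gives $\F = \C$, a contradiction.
\end{proof}

\section{The conjugates of $x$}\label{S:conjugates}

In this section we determine which involutions of $J$ are $\F$-conjugate to
$x$. It makes no difference whether or not $x$ is central in $S$.

\begin{lemma}\label{L:inR}
Some $\F$-conjugate of $x$ lies in $R - \{x\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:notwc}, we may assume there is $f \in x^\F \cap (T-R)$. Then
$K\gen{f} \cong \Aut(K)$. By (K1), there is $w \in C_K(f)$ of order $4$, and
$fw^2$ is conjugate to $f$ in $C$. Replacing the pair $(f,w)$ by a
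$C$-conjugate, we may assume $\gen{f,w} \leq T$, and then $f$ and $fw^2$ both
lie in $x^\F$. By \eqref{E:pull}, there is $\beta \in \Hom_\F(C_S(f),T)$ with
$f^\beta = x$. Now $(fw^2)^\beta = x(w^\beta)^2$ is a conjugate of $x$ other
than $x$, and it lies in $R$ because $|T:R| \leq 2$.
\end{proof}

The subgroup $Z = [J,J]$ is characteristic in $T$. Fix an involution $t \in Z
\cap Z(T)$.

\begin{lemma}\label{L:class}
There is $\alpha \in \Aut_\F(T)$ with $(xt)^\alpha = x$. An involution of $J$
lies in $x^\F$ if and only if it does not lie in $T_0$.
\end{lemma}
\begin{proof}
By (K1), an involution of $R - \{x\}$ is $K$-conjugate to $t$ if it lies in
$T_1$, and to $xt$ otherwise. Suppose that $y \in \{t,xt\}$ lies in $x^\F$. As
$T \leq C_S(y)$, \eqref{E:pull} gives $\alpha \in \Aut_\F(T)$ with $y^\alpha =
x$. Since $\alpha$ normalizes $Z$, which contains $t$ but not $x$, we have $y
\neq t$. Thus $t \notin x^\F$, and so $xt \in x^\F$ by Lemma~\ref{L:inR}. Both
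assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $F$ be as in (K3), and put
\[
E = \gen{x} \times F, \qquad A = \Aut_\F(E), \qquad U = C_A(F).
\]
We identify $G = \Aut_K(F)$ with the subgroup $\Aut_K(E)$ of $C_A(x)$. The
group $V$ and the elements $g$ and $z$ of Lemma~\ref{L:K}(c) then lie in $A$.
Our aim is to find a subgroup of $S$ to which Lemma~\ref{L:rank6} applies.

\begin{lemma}\label{L:A}
The action of $A$ on $E$ has the following properties.
\begin{enumerate}
\item[(a)] The orbits of $A$ on $E^\#$ are $F^\#$ and $xF$.
\item[(b)] The map $u \mapsto [x,u]$ is a $G$-equivariant isomorphism from $U$
onto $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:class}, $A$ normalizes $F$. Since $G$ is transitive on $F^\#$
and on $xF^\#$, for (a) it is enough to find an element of $A$ that moves $x$.
Take $\gamma$ from Lemma~\ref{L:K}(b) and $\alpha$ from Lemma~\ref{L:class},
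and put $\delta = \alpha^{-1}c_\gamma\alpha \in \Aut_\F(J)$. As $\delta$ has
odd order, it normalizes both members of $\A(J) = \{E_1,E_2\}$, one of which is
$E$. Moreover, $x^\delta = (xt^\gamma)^\alpha \neq (xt)^\alpha = x$. This
proves (a).

The map in (b) is an injective $G$-equivariant homomorphism, so by
Lemma~\ref{L:K}(d) it is enough to show that $U \neq 1$. By Lemma~\ref{L:T}(a),
$G$ has index at most $2$ in $\Aut_C(E) = C_A(x)$. So $|A|$ is $16|G|$ or
$32|G|$ by (a). Suppose $U = 1$, so that $A$ embeds in $GL(F) \cong A_8$. We
have $|A_8| = 8|A_7| = 7 \cdot 16|GL_2(4)|$, so Lagrange's theorem forces $A$
to have index $7$. This is impossible, as the simple group $A_8$ does not embed
in $S_7$.
\end{proof}

By Lemma~\ref{L:basic}(c), we may fix $\phi \in \Hom_\F(N_S(E),S)$ with
$E^\phi$ fully normalized.

\begin{lemma}\label{L:centric}
$C_S(E^\phi) = E^\phi$.
\end{lemma}
\begin{proof}
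Put $W = C_S(E^\phi)$. As $m(S) = 5$, every involution of $W$ lies in $E^\phi$.
Applying \eqref{E:pull} to $x^\phi$, we obtain an embedding of $W$ in $T$. It
sends $E^\phi$ to some $E_i$ and $W$ into $C_T(E_i)$, so $m(\Phi(W)) \leq 2$ by
Lemma~\ref{L:T}(c,d).

By the extension axiom, each element of $\Aut_\F(E^\phi)$ extends to an
automorphism of $W$, and so normalizes $\Phi(W) \cap E^\phi$. This subgroup has
order at most $4$, so it is trivial by Lemma~\ref{L:A}(a). Thus $\Phi(W)$
contains no involution. Hence $W$ is elementary abelian, and $W = E^\phi$.
\end{proof}

Since $J \leq N_S(E)$, we may now replace $x$, $F$, $E$, $T_0$, and $J$ by
their images under $\phi$, and carry $A$ along with its subgroups and elements
by conjugation with $\phi$. This preserves Lemma~\ref{L:K}(c), the second
assertion of Lemma~\ref{L:class}, and Lemma~\ref{L:A}. We shall not use $T$ or
$C$ again, nor that $x$ is fully centralized.

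Thus $E$ is fully normalized and $C_S(E) = E$. As $U$ is a normal $2$-subgroup
of $A$, it lies in $\Aut_S(E) \cong N_S(E)/E$ by Lemma~\ref{L:basic}(a). Let
$X$ be its preimage in $N_S(E)$. The preimage of $V$ is $ET_0 = J$, so that of
$UV$ is
\[
M := XT_0.
\]
Note that $X \cap T_0 = C_{T_0}(F) = F$.

\begin{lemma}\label{L:lift}
The elements $g$ and $z$ extend to commuting automorphisms of $M$ of order $3$
that normalize $X$ and $T_0$.
\end{lemma}
\begin{proof}
Let $D$ be the group of all $\F$-automorphisms of $M$ that extend an element of
$\gen{g,z}$. Since $\gen{g,z}$ normalizes $UV$, and $M$ is the full preimage of
$UV$, the extension axiom shows that the restriction map $D \to \gen{g,z}$ is
onto. Its kernel acts trivially on $E$ and on $M/E \cong \Aut_M(E)$, and so is
a $2$-group. A Sylow $3$-subgroup of $D$ therefore maps isomorphically onto
$\gen{g,z}$, and provides the extensions.

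As $g$ and $z$ normalize $U$ and $V$, their extensions normalize $X$ and $J$.
They also normalize $T_0$, which by Lemma~\ref{L:class} is generated by the
involutions of $J$ outside $x^\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $g$ and $z$ also for the extensions given by Lemma~\ref{L:lift}. If $y
\in X - E$, then $y^2 \in E$ by Lemma~\ref{L:A}(b), and so $y^2 \in C_E(y) =
F$. Hence $X/F$ is elementary abelian.

Put $Y = [M,z]$. This is a normal subgroup of $M$ containing $[F,z] = F$, and
it is $g$-invariant because $g$ commutes with $z$. Since $z$ centralizes $M/X
\cong V$, coprime action gives $Y = [X,z]$. Also, $z$ centralizes $E/F$ and is
fixed-point-free on $X/E \cong U \cong F$. Therefore
\[
X/F = C_{X/F}(z) \times [X/F,z] = E/F \times Y/F.
\]
With Lemma~\ref{L:A}(b), this yields isomorphisms
\begin{equation}\label{E:iso}
Y/F \cong X/E \cong U \cong F
\end{equation}
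that commute with the actions of $g$ and of $T_0$.

Now put $P = YT_0$, a $g$-invariant subgroup of $S$. As $F \leq Y \leq X$, we
have $Y \cap T_0 = F$, so $P/Y \cong T_0/F \cong V$. By Lemma~\ref{L:K}(c) and
\eqref{E:iso}, $g$ is fixed-point-free on each of $F$, $Y/F$, and $P/Y$, and
hence on $P$. Choose an involution $b \in T_0 - F$. Then $b \notin Y$, and $b$
does not centralize $F$. By \eqref{E:iso}, it does not centralize $Y/F$ either.
Lemma~\ref{L:rank6} gives $m(P) \geq 6$, whereas $m(S) = 5$. This contradiction
shows that $\F = \C$, and so the component $\K$ of $\C$ is a component of $\F$.
\end{proof}

\end{document}
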